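# A short proof of the functional limit theorem for stochastic integrals driven by moving averages and continuous-time random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Søjmark and Wunderlich proved that stochastic integrals driven by heavy-tailed moving averages and continuous-time random walks (CTRWs) converge in Skorokhod's $J_1$ and $M_1$ topologies. We prove all cases of their result by comparing the integrals with Riemann sums on a deterministic grid. The main tool is a maximal inequality obtained by telescoping characteristic functions. We use no semimartingale decomposition and no general limit theorem for stochastic integrals. Several hypotheses turn out to be unnecessary.

## 1. The theorem

### Setting

Let $0<\alpha\le2$. Let $(\theta_k)_{k\in\mathbb Z}$ be i.i.d. in $\mathbb R^d$, with $n^{-1/\alpha}(\theta_1+\dots+\theta_n)$ converging in law to a strictly $\alpha$-stable vector. Let $c_j\ge0$ satisfy $\sum_{j\ge0}c_j^p<\infty$ for some $p\in(0,1]$ with $p<\alpha$. Put
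$$\zeta_k=\sum_{j\ge0}c_j\theta_{k-j}\quad(k\ge1),\qquad \zeta_0=0,\qquad \psi=\sum_{j\ge0}c_j,\qquad \bar c_i=\sum_{j>i}c_j .$$

For a moving average, set $J_k=1$ and $\beta=1$. For a CTRW, the waiting times $J_k>0$ are i.i.d. in the normal domain of attraction of a $\beta$-stable law, with $0<\beta<1$. Write
$$m=n^\beta,\qquad \tau_k=(J_1+\dots+J_k)/n,\qquad N_t=\max\{k\ge0:\tau_k\le t\},\qquad \xi_k=m^{-1/\alpha}\theta_k,$$
$$X^n_t=m^{-1/\alpha}\sum_{k=1}^{N_t}\zeta_k,\qquad Y^n_t=\sum_{k=1}^{N_t}\xi_k,\qquad A^n_t=N_t/m .$$

The walk $X^n$ is called:

- *uncorrelated* if $c_0=1$ and $c_j=0$ for $j\ge1$, so that $X^n=Y^n$ and the $\theta_k$ with $k\le0$ play no role;
- *uncoupled* if $(J_k)$ and $(\theta_k)$ are independent;
- *coupled* if it is uncorrelated and the pairs $(\theta_k,J_k)_{k\ge1}$ are i.i.d.

"Adapted" refers to the usual augmentation of $\sigma(N_s,\zeta_{N_s}:s\le t)\vee\mathcal G^n_t$, where $\mathcal G^n$ is any filtration independent of $(\theta,J)$. Integrands are adapted and càdlàg. We write $K\cdot W=\int_0^\bullet K_{s-}\,dW_s$, taken coordinatewise, and $\|x\|_T=\sup_{t\le T}|x_t|$. The topology $M_1$ is the strong one.

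Call random variables $Z_{n,\delta}$ *negligible* if $\lim_{\delta\downarrow0}\limsup_nP(|Z_{n,\delta}|>\lambda)=0$ for every $\lambda>0$.

Given integrands $H^n$, we use the following conditions from [1].

**(TC)** The exponent $p$ can be chosen so that $\sum_{i\ge0}\bar c_i^{\,p}<\infty$.

**(Ind)** For some $q\le\infty$ with $c_j=0$ for all $j>q$, and for all $n,k\ge1$,
$$\sigma\big(H^n_{\bullet\wedge\tau_k};\ J_1,\dots,J_k;\ \theta_i,\ 1\le i<k-q\big)\quad\text{is independent of}\quad\sigma\big(\theta_i:\ 1\vee(k-q)\le i\le k\big).$$

**(Lip)** For some $\gamma\in(0,\beta/\alpha)$ and constants $C_T$, we have $|H^n_t-H^n_s|\le C_Tn^\gamma|t-s|$ whenever $s,t\le T$.

**(CC)** If $\alpha>1$, then $E[\theta_1\mid J_1]=0$. If $\alpha=1$, then $\sup_{M>0}E\big|E[\theta_1\mathbf 1_{|\theta_1|\le M}\mid J_1]\big|<\infty$.

**(AVCI)** For each $T$ and in each coordinate, the following quantity is negligible:
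$$\hat w_{n,\delta}=\sup\{|H^n_s-H^n_t|\wedge|X^n_t-X^n_u|:\ 0\le s<t<u\le(s+\delta)\wedge T\}.$$

**Theorem 1.** *Let $\rho\in\{J_1,M_1\}$ and suppose $(H^n,X^n)\Rightarrow(H,X)$ in the product topology $M_1\times\rho$. Assume one of the following.*

- *(a) The walk is uncoupled and uncorrelated.*
- *(b) The walk is uncoupled, and (TC) and (Ind) hold.*
- *(c) The walk is uncoupled, $\alpha\ge1$, and (TC) and (Lip) hold.*
- *(d) The walk is coupled, and (CC) and (AVCI) hold.*
- *(e) $\alpha<1$ and (AVCI) holds.*

*Then $X$ is a semimartingale in the filtration generated by $(H,X)$ and, jointly with $H^n\Rightarrow H$,*
$$(X^n,\,H^n\cdot X^n)\Rightarrow(X,\,H\cdot X)\qquad\text{in }(D_{\mathbb R^{2d}}[0,\infty),\rho).$$

### Previous work and what is new

Special uncorrelated cases were treated by Paulauskas and Rachev [6], Burr [7], and Scalas and Viles [8], using the general theory of [3, 4]. The best known results are those of Søjmark and Wunderlich [1]. Theorem 1 contains each of their integral convergence theorems for moving averages and CTRWs.

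| Result in [1] | Case | Hypothesis no longer needed |
|---|---|---|
| Theorem 3.6 | (a), (d) | AVCI in the uncoupled case (already noted in [1, Remark 3.7]) |
| Theorem 3.9 | (e) | none |
| Theorem 5.2 | (c) | both AVCI assumptions |
| Theorem 5.4 and Corollary 5.5 | (b) | symmetry when $\alpha=1$ |

The proof in [1] is the only one I know at this generality. It first constructs "good decompositions", using truncated martingales, convergence of Lévy–Khintchine characteristics and the Fuk–Nagaev inequality. For correlated walks it develops two further frameworks, GD mod CA and GD mod CI, with a separate variant for $\alpha=1$. It then relies on the general limit theorems of the companion paper [2] and on their proofs.

The new contribution is a proof that needs none of these. Inequality (5) below treats all $\alpha$ at once, without centring or truncating the innovations. Correlations are handled one lag at a time. Section 6 also derives the SDE theorem of [1] under a weaker growth condition. The abstract criteria of [1, §4] and the application to delay equations are not treated here.

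Several ingredients are classical. Uniform tightness, and its use to show that the limit is a semimartingale, come from [3]. Step approximations as in Section 5 appear in [4, 5], and AVCI originates in [5]. Inequality (5) is a discrete analogue of the weak-type estimate for stable integrals [9, 10]; see [11] for related maximal inequalities. Summing over lags is standard for linear processes [12].

### Standard facts used

**(F1)** $A^n$ converges in law, locally uniformly, to a continuous process $A$, which is either the identity or an inverse stable subordinator [13]. Hence $A^n_T$ is tight and $\omega_{n,\delta}=\sup_{t\le T}(A^n_{t+\delta}-A^n_t)$ is negligible.

**(F2)** Convergence in $J_1$ or $M_1$ implies convergence at $0$ and at continuity points of the limit. It is preserved by linear maps of the values. It can be checked separately on the closed cells of a grid of continuity points of the limit. It is induced by a metric bounded by $\|x-y\|_T+e^{-T}$ for every $T$. See [14, Chs. 3 and 12].

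**(F3)** Let $\nu_\varepsilon(x)$ be the largest number of non-overlapping intervals $[s,t]\subset[0,T]$ with $|x_t-x_s|>\varepsilon$. If $(H^n)$ is $M_1$-tight, then $\|H^n\|_T$ and $\nu_\varepsilon(H^n)$ are tight. Indeed, an $M_1$-convergent sequence of paths has uniformly convergent, hence equicontinuous, parametric representations. So both functionals are bounded on compact sets.

**(F4)** A càdlàg adapted process $X$ is a semimartingale if, for each $T$, the sums
$$S=\sum_{i<r}f_i\,(X_{s_{i+1}}-X_{s_i})\tag{1}$$
form a tight family. Here $0\le s_0<\dots<s_r\le T$ are deterministic, $|f_i|\le1$, and $f_i$ is measurable at time $s_i$. This is the Bichteler–Dellacherie theorem. For a semimartingale $X$, left-point Riemann sums converge to $H\cdot X$, locally uniformly in probability, as the mesh tends to zero. See [15, Ch. VIII].

## 2. Reduction to Riemann sums

Let $\mathbb T$ be the co-countable set consisting of $0$ and the times at which $(H,X)$ is a.s. continuous. For each $\delta>0$, fix a grid $0=t_0<t_1<\cdots\to\infty$ in $\mathbb T$ with mesh at most $\delta$. For a path $h$, let $h^\delta=h_{t_i}$ on $[t_i,t_{i+1})$. Put
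$$K^{n,\delta}=H^n-(H^n)^\delta .$$

A sequence $(W^n)$ of adapted finite-variation processes is *uniformly tight* (UT) if, for each $T$, the family $\{\|K\cdot W^n\|_T:\ n\ge1,\ |K|\le1\}$ is tight.

**Lemma 2.** *Let $H^n,X^n$ be any adapted càdlàg processes, with $X^n$ of finite variation and $(H^n,X^n)\Rightarrow(H,X)$ in $M_1\times\rho$. The conclusions of Theorem 1 hold under the following two conditions.*

**(U)** *There is a UT sequence $W^n$ with $X^n_t-W^n_t\to0$ in probability for each $t$.*

**(R)** *$\|K^{n,\delta}\cdot X^n\|_T$ is negligible for each $T$.*

*Proof.* Let $\kappa(\lambda)=\sup_{n,\,|K|\le1}P(\|K\cdot W^n\|_{T+1}>\lambda)$, which tends to $0$ as $\lambda\to\infty$. Consider a sum (1) for one coordinate of $X$.

Suppose first that each $s_i$ lies in $\mathbb T\cap[0,T+1]$, and that $f_i$ is a continuous function, bounded by $1$, of finitely many values $(H_s,X_s)$ with $s\in\mathbb T\cap[0,s_i]$. Evaluate $f_i$ at $(H^n,X^n)$ and replace the increments of $X$ by those of $W^n$. The resulting sums converge in law to $S$, so $P(|S|>\lambda)\le\kappa(\lambda)$.

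A general sum (1) is a limit in probability of such sums: move the $s_i$ slightly to the right into $\mathbb T$, then approximate the $f_i$ in $L^1$. The bound persists, so $X$ is a semimartingale by (F4).

Next, on each cell $[t_i,t_{i+1}]$, the path $(x,h^\delta\cdot x)$ is an affine image of $x$. Its coefficients depend continuously on finitely many grid values of $h$ and $x$. By (F2), the map $(h,x)\mapsto(x,h^\delta\cdot x)$ is therefore continuous from $M_1\times\rho$ to $\rho$ at pairs with no jumps on the grid. Thus, for fixed $\delta$,
$$\big(H^n,(X^n,(H^n)^\delta\cdot X^n)\big)\Rightarrow\big(H,(X,H^\delta\cdot X)\big).$$
As $\delta\to0$, we have $H^\delta\cdot X\to H\cdot X$ by (F4). Condition (R) and the converging-together theorem [16, Thm. 3.2] finish the proof. ∎

It remains to check (U) and (R). Both are coordinatewise statements, so from now on we work with one coordinate and a fixed $T$. Constants $C$ do not depend on $n$, $\delta$, $j$, $b$ or $\lambda$.

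## 3. The maximal inequality

The average of $1-\cos ux$ over $u\in[0,a]$ is $1-\frac{\sin ax}{ax}\ge\frac17(1\wedge a^2x^2)$. So every real random variable $S$ satisfies
$$E[1\wedge(aS)^2]\le7\sup_{|u|\le a}|1-Ee^{iuS}|.\tag{2}$$

**Lemma 3.** *Let $(\mathcal B_k)$ be a filtration, let $D_k$ be $\mathcal B_{k+1}$-measurable, and put $S_l=D_1+\dots+D_l$. Then*
$$P\Big(\sup_l|S_l|>\lambda\Big)\le7\sup_{|u|\le1/\lambda}\ \sum_kE\big|1-E[e^{iuD_k}\mid\mathcal B_k]\big|.$$

*Proof.* Let $l^*=L\wedge\inf\{l:|S_l|>\lambda\}$. Then
$$e^{iuS_{l^*}}-1=\sum_{k\le L}\mathbf 1_{k\le l^*}\,e^{iuS_{k-1}}\,(e^{iuD_k}-1).$$
In the $k$-th term, the first two factors are $\mathcal B_k$-measurable and bounded by $1$. Hence $|1-Ee^{iuS_{l^*}}|$ is at most the sum in the statement. Apply (2) to $S_{l^*}$ with $a=1/\lambda$, and let $L\to\infty$. ∎

The characteristic function $\varphi$ of $\theta_0$ satisfies
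$$|1-\varphi(v)|\le C|v|^\alpha.\tag{3}$$
Indeed, $\varphi(n^{-1/\alpha}u)^n$ converges locally uniformly to a characteristic function. So, for some $a>0$, it lies within $1/2$ of $1$ whenever $|u|\le a$ and $n$ is large. Its continuous logarithm $n\log\varphi(n^{-1/\alpha}u)$ is then bounded by $1$. This gives $|1-\varphi(v)|\le2/n$ for $|v|\le an^{-1/\alpha}$, which proves (3) for small $v$. For other $v$ it is trivial.

By (2) and (3),
$$E[1\wedge|a\theta_0|^2]\le Ca^\alpha,\qquad P(|\theta_0|>x)\le Cx^{-\alpha}.\tag{4}$$
In particular, $\theta_0$ has all moments of positive order less than $\alpha$.

Now fix a lag $j\ge0$. Suppose that, for all $k>j$, the variable $h_k$ is $\mathcal B_k$-measurable, while $\xi_{k-j}$ is $\mathcal B_{k+1}$-measurable and independent of $\mathcal B_k$. By (3),
$$\big|1-E[e^{iuh_k\xi_{k-j}}\mid\mathcal B_k]\big|\le C|uh_k|^\alpha/m .$$
Lemma 3 therefore gives, for any constant $b>0$,
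$$\frac1m\sum_k|h_k|^\alpha\le b\quad\Longrightarrow\quad P\Big(\sup_l\Big|\sum_{j<k\le l}h_k\xi_{k-j}\Big|>\lambda\Big)\le Cb\lambda^{-\alpha}.\tag{5}$$

## 4. Cases (a), (b) and (c)

For an integrand $K$, put
$$h_k=K_{\tau_k-}\mathbf 1_{\tau_k\le T},\qquad \mathcal E(K)=\frac1m\sum_k|h_k|^\alpha=\int_0^T|K_{s-}|^\alpha\,dA^n_s .$$
The stopped weights $h^b_k=h_k\mathbf 1\{\sum_{i\le k}|h_i|^\alpha\le bm\}$ satisfy the bound on the left of (5). They equal $h_k$ on $\{\mathcal E(K)\le b\}$.

Let $\mathcal A_k$ be generated by $\mathcal G^n_\infty$, all the $J_i$, the variables $\theta_i,\zeta_i$ with $1\le i<k$, and the null sets. Then $h_k$ is $\mathcal A_k$-measurable. To see this, note that on $\{t<\tau_k\}\in\mathcal A_k$, every generator of the filtration up to time $t$ agrees with an $\mathcal A_k$-measurable variable. Hence so does $K_s$ for $s<t$. Now let $s<t$ increase to $\tau_k$ through the rationals.

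### Case (a)

For any uncoupled walk, $\xi_k$ is independent of $\mathcal A_k$. Applying (5) to $h^b_k$ with $j=0$ gives
$$P(\|K\cdot Y^n\|_T>\lambda)\le P(\mathcal E(K)>b)+Cb\lambda^{-\alpha}.\tag{6}$$
If $|K|\le1$, then $\mathcal E(K)\le A^n_T$. So $Y^n$ is UT.

On $[0,T]$, the error $|K^{n,\delta}_{s-}|$ exceeds $\varepsilon$ in at most $\nu_\varepsilon(H^n)$ cells $(t_i,t_{i+1}]$. Each cell has $dA^n$-mass at most $\omega_{n,\delta}$. Therefore
$$\mathcal E(K^{n,\delta})\le\varepsilon^\alpha A^n_T+(2\|H^n\|_T)^\alpha\,\nu_\varepsilon(H^n)\,\omega_{n,\delta}.\tag{7}$$
Since $\varepsilon$ is arbitrary, (F1) and (F3) show that $\mathcal E(K^{n,\delta})$ is negligible. Letting $b\downarrow0$ in (6) shows that $\|K^{n,\delta}\cdot Y^n\|_T$ is negligible.

These conclusions hold for every uncoupled walk. When $X^n=Y^n$ they are (U) and (R), which proves (a).

### Splitting by lags

Assume that the walk is uncoupled and satisfies (TC). Put $\Pi_n=\sum_{i\ge0}\bar c_i|\xi_{-i}|$. Collecting the coefficient of each $\xi_l$ gives
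$$|X^n_t-\psi Y^n_t|\le\Pi_n+\sum_{0\le i<N_t}\bar c_i|\xi_{N_t-i}|.$$
Since $p\le1$ and $N_t$ is independent of $\theta$, each of the two terms has $p$-th moment at most $m^{-p/\alpha}E|\theta_0|^p\sum_i\bar c_i^{\,p}\to0$. So (U) holds with $W^n=\psi Y^n$.

For (R), let $h_k$ be the weights of $K^{n,\delta}$. Expanding each $\zeta_k$ gives
$$\|K^{n,\delta}\cdot X^n\|_T\le2\|H^n\|_T\,\Pi_n+\sum_jc_jZ_j,\qquad Z_j=\sup_l\Big|\sum_{j<k\le l}h_k\xi_{k-j}\Big| .$$
The first term tends to $0$ in probability. It remains to show that $\sum_jc_jZ_j$ is negligible.

### Case (b)

Fix $j\le q$. For $k>j$ set
$$\mathcal B_k=\sigma\big(H^n_{\bullet\wedge\tau_k};\ J_1,\dots,J_k;\ \theta_1,\dots,\theta_{k-j-1}\big).$$
These $\sigma$-fields increase, $h^b_k$ is $\mathcal B_k$-measurable, and $\xi_{k-j}$ is $\mathcal B_{k+1}$-measurable. By (Ind) and the mutual independence of the $\theta_i$, the variable $\xi_{k-j}$ is independent of $\mathcal B_k$.

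Let $Z^b_j$ be $Z_j$ with $h^b_k$ in place of $h_k$. By (5), $P(Z^b_j>\lambda)\le Cb\lambda^{-\alpha}$. Integrating this tail bound, and using $p\le1$ and $p<\alpha$, gives
$$E\Big(\sum_jc_jZ^b_j\Big)^p\le\sum_jc_j^p\,E(Z^b_j)^p\le Cb^{p/\alpha}.\tag{8}$$
Hence
$$P\Big(\sum_jc_jZ_j>\lambda\Big)\le P(\mathcal E(K^{n,\delta})>b)+Cb^{p/\alpha}\lambda^{-p}.$$
Since $\mathcal E(K^{n,\delta})$ is negligible and $b$ is arbitrary, (b) follows.

### Case (c)

For $0<t\le T$, let $g(t)$ be the last grid point strictly before $t$, and put $F(t)=C_Tn^\gamma(t+g(t))$. This function is deterministic and increasing, with $0\le F\le2TC_Tn^\gamma$. By (Lip), $|h_k-h_l|\le F(\tau_k)-F(\tau_l)$ for $1\le l\le k\le N_T$.

In $Z_j$, write $h_{l+j}\xi_l=h_l\xi_l+(h_{l+j}-h_l)\xi_l$. This gives
$$\sum_jc_jZ_j\le\psi Z_0+\sum_{l=1}^{N_T}w_l|\xi_l|,\qquad w_l=\sum_{j\le N_T-l}c_j\big(F(\tau_{l+j})-F(\tau_l)\big).$$
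We showed in case (a) that $Z_0=\|K^{n,\delta}\cdot Y^n\|_T$ is negligible.

The $w_l$ depend only on the waiting times. For lag $j$, each increment $F(\tau_{i+1})-F(\tau_i)$ is counted at most $j$ times in $\sum_lw_l$. Since $\sum_jjc_j=\sum_i\bar c_i<\infty$, we get $\sum_lw_l\le Cn^\gamma$.

Choose $r\in(\gamma\alpha/\beta,1)$, so that $r<\alpha$. For fixed $M$, independence gives
$$E\sum_lw_l(|\xi_l|\wedge M)\le Cn^\gamma M^{1-r}E|\xi_0|^r=O(n^{\gamma-r\beta/\alpha})\to0 .$$
Also $\max_{1\le l\le N_T}|\xi_l|\le2\|Y^n\|_T$ is tight. So $\sum_lw_l|\xi_l|\to0$ in probability, and (c) follows.

## 5. Cases (d) and (e)

We show that $X^n$ itself is UT, which gives (U). We then deduce (R) from (AVCI).

**UT in case (d).** Let $|K|\le1$, $|u|\le1/\lambda$ and $a=\lambda^{-1}m^{-1/\alpha}$. Then $uh_k\xi_k=v\theta_k$, where $v$ is $\mathcal A_k$-measurable and $|v|\le a$. Taylor's formula gives
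$$\big|e^{iv\theta_k}-1-iv\theta_k\mathbf 1_{|a\theta_k|\le1}\big|\le2\,(1\wedge|a\theta_k|^2).$$
(If $d>1$, read $|a\theta_k|$ as the norm of the whole vector, as in (CC). The bounds (4) hold for that norm too.)

Conditioning $\theta_k$ on $\mathcal A_k$ is the same as conditioning it on $J_k$. By (4),
$$E\big|1-E[e^{iv\theta_k}\mid\mathcal A_k]\big|\le Ca^\alpha+a\,E\big|E[\theta_1\mathbf 1_{|a\theta_1|\le1}\mid J_1]\big|.$$
The last term is also at most $Ca^\alpha$:

- For $\alpha=1$, this is (CC).
- For $\alpha<1$, bound it by $aE[|\theta_1|\mathbf 1_{|a\theta_1|\le1}]$ and integrate the tail bound (4).
- For $\alpha>1$, use (CC) to bound it by $aE[|\theta_1|\mathbf 1_{|a\theta_1|>1}]$ and integrate (4).

Lemma 3, applied to the terms with $k\le bm$, gives
$$P(\|K\cdot X^n\|_T>\lambda)\le P(A^n_T>b)+Cb\lambda^{-\alpha}.$$
So $X^n$ is UT.

**UT in case (e).** On $\{A^n_T\le b\}$, the variation of $X^n$ over $[0,T]$ is at most $\sum_jc_jB_j$, where $B_j=\sum_{1\le k\le bm}|\xi_{k-j}|$. Since $\alpha<1$, (4) gives
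$$P(B_j>\lambda)\le bm\,E\big[1\wedge(|\xi_0|/\lambda)\big]\le Cb\lambda^{-\alpha}.$$
As in (8), $E(\sum_jc_jB_j)^p\le Cb^{p/\alpha}$. So the variations are tight, and $X^n$ is UT.

**Condition (R).** Fix $\varepsilon>0$. Define stopping times by letting $s_0=0$ and letting $s_{r+1}$ be the earlier of the next grid point after $s_r$ and
$$\inf\{t>s_r:|H^n_t-H^n_{s_r}|>2\varepsilon\}.$$
They increase strictly to infinity because $H^n$ is càdlàg. Put $G=H^n_{s_r}$ on $[s_r,s_{r+1})$, and write
$$K^{n,\delta}=(H^n-G)+(G-(H^n)^\delta).$$

The first term is bounded by $2\varepsilon$. By UT, its integral tends to $0$ on $[0,T]$, uniformly in probability, as $\varepsilon\to0$. This convergence is uniform in $n$ and $\delta$.

The second term is constant on each $[s_r,s_{r+1})$, and vanishes there if $s_r$ is a grid point. If $s_r$ is not a grid point, then $|H^n_{s_r}-H^n_{s_{r-1}}|\ge2\varepsilon$ and $s_{r+1}\le s_{r-1}+\delta$. There are at most $\nu_\varepsilon(H^n)$ such times $s_r\le T$. On $\{\hat w_{n,\delta}<\varepsilon\}$, each of them satisfies $|X^n_u-X^n_{s_r}|\le\hat w_{n,\delta}$ for $s_r\le u\le s_{r+1}\wedge T$. On that event, therefore,
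$$\|(G-(H^n)^\delta)\cdot X^n\|_T\le2\|H^n\|_T\,\nu_\varepsilon(H^n)\,\hat w_{n,\delta}.$$
By (F3) and (AVCI), the left side is negligible for each fixed $\varepsilon$. This proves (R) and completes the proof of Theorem 1. ∎

## 6. A by-product: differential equations

Theorem 6.1 of [1] assumes strictly sublinear growth, and its authors raise the question of linear growth. Inequality (6) covers both.

Let $d=1$ and let the walk be uncorrelated and uncoupled. Then $Q^n_t=(t,A^n_t,Y^n_t)$ converges in law in $J_1$ to a process $Q$, whose last coordinate is a stable Lévy process time-changed by $A$ [13, 17].

**Corollary 4.** *Let $f:\mathbb R_+\times\mathbb R^2\to\mathbb R^3$ be continuous, with $|f(t,a,v)|\le\Lambda(t+|a|)\,(1+|v|)$ for some nondecreasing function $\Lambda$. Let $V^n$ be adapted solutions of*
$$V^n=x+\sum_{i=1}^3f_i(\bullet,A^n,V^n)\cdot Q^{n,i}.$$
*Then $(V^n)$ is $J_1$-tight. Every limit point $(V,Q)$ of $(V^n,Q^n)$ satisfies $V=x+\sum_if_i(\bullet,A,V)\cdot Q^i$.*

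*Proof.* Aldous's criterion [16, Thm. 16.10] gives $J_1$-tightness if, on each $[0,T]$, the suprema are tight and the increments over $[s,s+h]$ are negligible, uniformly over stopping times $s$ and $h\le\delta$.

The criterion applies to $\sum_iK^{n,i}\cdot Q^{n,i}$ whenever $\|K^n\|_T$ is tight for each $T$. For $i=1,2$, use (F1). For $i=3$, apply (6) to $K^{n,3}$ and to $K^{n,3}\mathbf 1_{[s,s+h)}$. The latter integrand has $\mathcal E\le\|K^n\|_T^\alpha\,\omega_{n,\delta}$. So tightness of $(V^n)$ follows once $\|V^n\|_T$ is tight.

Put $s_0=0$, $M_r=1+|V^n_{s_r}|$ and $s_{r+1}=\inf\{t>s_r:|V^n_t-V^n_{s_r}|>2M_r\}$. The process
$$U^n=\sum_{r:\,s_r<\infty}\big(V^n_{\bullet\wedge s_{r+1}}-V^n_{\bullet\wedge s_r}\big)/M_r$$
has the form just considered, with $|K^n_t|\le3\Lambda(t+A^n_t)$. It is therefore $J_1$-tight.

Each interval $[s_r,s_{r+1}]\subset[0,T]$ carries an increment of $U^n$ of size at least $2$. On $[s_r,s_{r+1}]\cap[0,T]$ we have $1+|V^n|\le M_r(1+2\|U^n\|_T)$. Hence
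$$1+\|V^n\|_T\le(1+|x|)\,(1+2\|U^n\|_T)^{1+\nu_1(U^n)},$$
which is tight by (F3).

Now suppose $(V^n,Q^n)\Rightarrow(V,Q)$ in $J_1\times J_1$ along a subsequence. Since $A$ and $f$ are continuous, $H^n=(f(\bullet,A^n,V^n),V^n)$ converges in $J_1$, jointly with $Q^n$. Apply Lemma 2 to $H^n$ and the integrators $(Q^n,0)$.

For the coordinate $Y^n$, conditions (U) and (R) were proved in case (a). For the increasing coordinates $t$ and $A^n$, condition (U) is immediate, and (R) follows from the estimate (7) with exponent $1$. So $Q$ is a semimartingale in the filtration of $(V,Q)$, and the three integrals converge jointly with $V^n$. The equation passes to the limit. ∎

## References

1. A. Søjmark, F. Wunderlich, *Functional weak convergence of stochastic integrals for moving averages and continuous-time random walks*, arXiv:2401.13543.
2. A. Søjmark, F. Wunderlich, *Weak convergence of stochastic integrals on Skorokhod space in Skorokhod's $J_1$ and $M_1$ topologies*, arXiv:2309.12197.
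3. A. Jakubowski, J. Mémin, G. Pagès, *Convergence en loi des suites d'intégrales stochastiques sur l'espace $D^1$ de Skorokhod*, Probab. Theory Related Fields 81 (1989).
4. T. Kurtz, P. Protter, *Weak limit theorems for stochastic integrals and stochastic differential equations*, Ann. Probab. 19 (1991).
5. A. Jakubowski, *Convergence in various topologies for stochastic integrals driven by semimartingales*, Ann. Probab. 24 (1996).
6. V. Paulauskas, S. Rachev, *Cointegrated processes with infinite variance innovations*, Ann. Appl. Probab. 8 (1998).
7. M. Burr, *Weak convergence of stochastic integrals driven by continuous-time random walks*, arXiv:1110.0216.
8. E. Scalas, N. Viles, *A functional limit theorem for stochastic integrals driven by a time-changed symmetric $\alpha$-stable Lévy process*, arXiv:1308.5561.
9. E. Giné, M. Marcus, *The central limit theorem for stochastic integrals with respect to Lévy processes*, Ann. Probab. 11 (1983).
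10. J. Rosiński, W. Woyczyński, *Moment inequalities for real and vector $p$-stable stochastic integrals*, Lecture Notes in Math. 1153 (1985).
11. F. Kühn, R. Schilling, *Maximal inequalities and some applications*, Probab. Surveys 20 (2023).
12. F. Avram, M. Taqqu, *Weak convergence of sums of moving averages in the $\alpha$-stable domain of attraction*, Ann. Probab. 20 (1992).
13. M. Meerschaert, H.-P. Scheffler, *Limit theorems for continuous-time random walks with infinite mean waiting times*, J. Appl. Probab. 41 (2004).
14. W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
15. C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.
16. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
17. P. Straka, B. Henry, *Lagging and leading coupled continuous time random walks, renewal times and their joint limits*, Stochastic Process. Appl. 121 (2011).
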